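# Canonical Forms by Symmetric Choice

Claude

*Autonomous unpublished manuscript*

**Abstract:** Fixed-point logic with counting, witnessed symmetric choice and interpretations is shown to capture polynomial time on graphs of bounded eigenvalue multiplicity, and on relational structures and hypergraphs whose color classes have bounded size. Nothing is assumed about the automorphism groups; the structures may even be rigid. The proof turns Sims's sifting procedure into a sequence of symmetric choices. Whether this logic captures polynomial time on all structures is not decided here.

**1. A logic with symmetric choice.** A logic *captures polynomial time* on a class $\mathcal K$ of finite structures if its sentences can be evaluated in polynomial time, and if every isomorphism-invariant polynomial-time property is expressed on $\mathcal K$ by one of them. Our logic $\mathcal L$ is IFPC+WSC+I, as defined by Lichter [18]. It adds two operators, which may be nested, to inflationary fixed-point logic with counting.

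The *choice operator* builds relations $R_0\subseteq R_1\subseteq\cdots$. At each stage one formula defines a choice set, an arbitrary member is picked, and a second formula computes the next relation. A third formula, which may consult the final relation, must *witness* each choice. That is, for any two members of the choice set it must define an automorphism that takes one to the other while fixing the parameters and all stages so far. A fourth formula extracts a truth value from the final relation. All our choices will be witnessed, so the convention for failed choices is immaterial.

The *interpretation operator* evaluates a formula in another structure, defined by formulas from tuples of elements and bounded numbers, modulo a definable equivalence. Choices made there need only respect the automorphisms of that other structure.

Relations on bounded numbers will be called *ordered data*. By the Immerman–Vardi theorem [15], $\mathcal L$ can perform any polynomial-time computation on ordered data, or on a linearly ordered structure. It can also sort any definable family of strings. Hence $\mathcal L$ captures polynomial time on $\mathcal K$ as soon as it defines an ordered copy of each member of $\mathcal K$.

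The algorithms below are descriptions of formulas. "For each $a$" means that $a$ is a parameter, with all its values treated in parallel. Parameter values that the caller has not declared legitimate are sent to a trivial structure where nothing is chosen.

**2. Words over torsors.** Let $G_1,\ldots,G_n$ be groups whose multiplication tables are ordered data, and let $G=\prod G_i$. At each *position* $i$ we are given a $G_i$-*torsor* $U_i$, an unordered set on which $G_i$ acts regularly from the right. An *assignment* is an element $x\in\prod U_i$. A *translation* permutes each $U_i$ and commutes with the right actions. Exactly one translation takes a given assignment to another.

A *word* is a function $z$ from the disjoint union of the $U_i$ to the bounded numbers; its restriction to $U_i$ is its $i$th *letter*. An *instance* $X$ is a list of sets of words. It is stored with one element for each word in each set. An assignment $x$ converts a word into ordered data,
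$$(z/x)(i,g)=z(x_ig),$$
and so converts $X$ into a *copy* $X/x$. The group $G$ acts on copies by $(X/x)h=X/(xh)$. Put
$$S(X,C)=\{x: X/x=C\}.$$
When this set is nonempty we call it a *presented set*. It is a coset $sH$, where its *group* $H$ is the stabilizer of $C$. It is also a single orbit of the translations that preserve $X$. Our goal is to define some copy of $X$.

Two kinds of condition can be imposed on a presented set by lengthening $X$ and $C$.

(i) To impose $x_i\in aN$, where $N\le G_i$, append the indicator word of $aN$ to $X$ and that of $N$ to $C$.

(ii) If $U_j$ is a duplicate of $U_i$, we can impose $x_j=x_ig$. Append to $X$ the set of indicator words of the pairs consisting of an element of $U_i$ and its duplicate. Append to $C$ the set of indicator words of the pairs $\{(i,h),(j,g^{-1}h)\}$, for $h\in G_i$.

On ordered data we can use Sims's algorithm [24], which runs in polynomial time [11, 16]. It reduces any list of generators to a short transversal system. Given an action of polynomial degree, it finds by sifting the coset of elements that send one prescribed point to another.

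**Lemma 1.** *Given ordered $C,C'$ and subgroups $J_i\le G_i$, the set $\{h\in\prod J_i:Ch=C'\}$, which is empty or a coset, can be computed in polynomial time.*

*Proof.* Two cosets in $G$ can be intersected: form their product in $G\times G$ and impose the equations $h_i=h'_i$ one at a time. Each equation says that the identity is fixed by $a\mapsto h_i^{-1}ah'_i$.

It therefore suffices to treat one set of words. For prefixes $y,y'$ of length $i$ in $C,C'$, we compute the coset of all $(h_{i+1},\ldots,h_n)$ that take the continuations of $y$ onto those of $y'$, starting with $i=n$. Each $h_{i+1}\in J_{i+1}$ must match up the next letters, and the remaining coordinates must lie in the intersection of the cosets for the matched prefixes. The union over $h_{i+1}$ is empty or a coset, and sifting keeps its generating set short. ∎

**3. Peeling off a layer.** Let $\mathcal G(\ell,q)$ be the class of finite groups having a solvable normal subgroup of derived length at most $\ell$ and index at most $q$. For fixed $\ell$ and $q$, such a subgroup can be found in polynomial time, by trying all homomorphisms into $\mathrm{Sym}(q)$ on a generating set of logarithmic size.

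Sections 3–7 prove the following assertion by induction:

$(\ast)$ *For fixed $\ell$ and $q$, a formula of $\mathcal L$ defines a copy of every instance whose groups $G_i$ lie in $\mathcal G(\ell,q)$.*

For $\mathcal G(0,1)$ there is only one assignment, and we merely sort the words. Otherwise we select normal subgroups $K_i\trianglelefteq G_i$ and a *lower class*, for which $(\ast)$ is assumed.

If $q=1$, let $K_i=[G_i,G_i]$; the lower class is $\mathcal G(\ell-1,1)$. If $q>1$, let $K_i$ be a maximal normal subgroup containing the solvable subgroup just mentioned, or $K_i=G_i$ if that subgroup is all of $G_i$; the lower class is $\mathcal G(\ell,\lfloor q/2\rfloor)$.

Write $Q_i=G_i/K_i$ and $\bar U_i=U_i/K_i$, and use bars for images in these quotients. At an *abelian position* $Q_i$ is abelian. At any other position it is a nonabelian simple group of order at most $q$. The lower class contains every $K_i$. At a nonabelian position it also contains every proper subgroup of $G_i$ that includes $K_i$.

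**Lemma 2.** *Let $V_i\subseteq U_i$ be a coset of a subgroup $J_i$ in the lower class, for each $i$. Then $\mathcal L$ can decide whether $S(X,C)$ meets $\prod V_i$.*

*Proof.* Each $V_i$ is a $J_i$-torsor. Give the word $z$ a new value at $u\in V_i$, namely the rank of the string $(z(ug))_{g\in G_i}$ among all strings that arise in this way. The induction hypothesis gives a copy of this new instance, which decodes to $X/x$ for some $x\in\prod V_i$. Now apply Lemma 1. ∎

**4. Attaching long sums.** A *character* is a homomorphism
$$\lambda(g)=\sum_i\lambda_i(\bar g_i)\in\mathbb Z/d,$$
where $i$ runs over the abelian positions and $d\le\max|G_i|$ is a prime power. Its *support* is the set of $i$ with $\lambda_i\ne0$. We would like to store "the value of $\lambda$ on an assignment." But torsors have no origin, so this value is not a number, and no element of the structure represents it. We must manufacture one.

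An *adder* for a character with support $i_1<\cdots<i_t$ consists of $\mathbb Z/d$-torsors $T_0,\ldots,T_t$, a marked point of $T_0$, and maps $\oplus:T_{j-1}\times\bar U_{i_j}\to T_j$ satisfying
$$(\tau+c)\oplus(yg)=(\tau\oplus y)+c+\lambda_{i_j}(g).$$
Starting at the marked point and feeding in $\bar x_{i_1},\ldots,\bar x_{i_t}$, we obtain an element $\lambda(x)\in T_t$. Clearly $\lambda(xh)=\lambda(x)+\lambda(h)$. A translation acts on each abelian $\bar U_i$ by adding a constant, so it extends uniquely to the adder, again by adding constants.

**Algorithm A.** Given a list $\Lambda$ of characters, this procedure evaluates a formula in the current structure expanded by an adder for each member of $\Lambda$.

**Step A1.** Interpret the current structure together with a new torsor $W_i=Q_i$ at each abelian position. Over the $W_i$ build adders with $T_j=\mathbb Z/d$ and $\tau\oplus w=\tau+\lambda_{i_j}(w)$. Record the group actions and the maps $\oplus$, but mark no origins except in the sets $T_0$. Include also the set $B_i=(\bar U_i\times W_i)/Q_i$ of torsor isomorphisms $\bar U_i\to W_i$.

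**Step A2.** For each abelian position $i$ in turn, choose an element of $B_i$.

**Step A3.** Identify each $W_i$ with $\bar U_i$ by the chosen isomorphism, and evaluate the formula in the resulting structure. ∎

Two members of $B_i$ differ by some $g\in Q_i$. Add $g$ on $W_i$ and on $B_i$, add $\lambda_i(g)$ on every $T_j$ with $i_j\ge i$ in the adder of each $\lambda$, and leave everything else alone. This is a definable automorphism, and it fixes the earlier choices. So step A2 is witnessed. Notice that the witness fixes the original structure pointwise; Algorithm A works whether or not that structure has any symmetry.

**5. Guides.** Assume that adders for $\Lambda$ are present, and let $S=sH$ be a presented set. The *table* of $S$ records

- the projection of $S$ to $\bar U_i\times\bar U_j$, for all nonabelian positions $i\le j$;
- the constant value $\lambda(S)$, for every $\lambda\in\Lambda$ that vanishes on $H$.

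A family of characters vanishing on $H$ is *adequate* if, for each $i$, its members supported in $\{1,\ldots,i\}$ cut out exactly the image of $H$ in the product of the abelian $Q_j$ with $j\le i$. An adequate family can be computed in polynomial time: find generators of prime-power order for the annihilator of each of these images.

A *guide* for $S$ consists of the pair projections and the constants for some adequate subfamily of $\Lambda$. Until the end of Section 7 we suppose that $\Lambda$ contains an adequate family for every group we meet. Thus every table is a guide.

Call position $i$ *active* if it is abelian or if $H$ maps onto $Q_i$. A *path* gives a value in $\bar U_i$ to each position in an initial segment of the active positions. Let $S_\eta$ be the set of members of $S$ that agree with the path $\eta$.

**Lemma 3.** *The set $S_\eta$ is nonempty if and only if $\eta$ agrees with every entry of the guide that involves only positions of $\eta$.*

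*Proof.* Let $L$ be the image of $H$ at the positions of $\eta$. Its projection $L'$ to the nonabelian positions is a subdirect product of nonabelian simple groups. By Scott's lemma [23], $L'$ is a direct product of diagonal subgroups on disjoint sets of positions. So $L'$ is perfect, and its cosets are determined by their projections to pairs.

The projection $L''$ of $L$ to the abelian positions has no nontrivial quotient in common with $L'$. Hence $L=L'\times L''$, by Goursat's lemma. The cosets of $L''$ are determined by an adequate family. ∎

**6. Sifting by symmetric choice.** A guide lets us choose a member of $S$ one position at a time. However, a choice operator returns only a truth value. To learn whether some element $a$ occurs in $S$ we must make $a$ a parameter, and this destroys some of the symmetry that the choices need. The remedy is that only a few levels of the stabilizer chain can be affected.

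A *probe* $\pi$ is a map on $S$ made of some of the following components:

- one map $x\mapsto x_iN'$, where $N'\trianglelefteq N\le G_i$ and all values of $x_i$ on $S$ lie in a given coset $V$ of $N$;
- at most two maps $x\mapsto\bar x_j$;
- one map $x\mapsto\lambda(x)$.

Its values lie in a torsor $\Pi$ over an ordered group; the first component, for example, lies in the $N/N'$-torsor $V/N'$. There is a corresponding homomorphism on $H$ with $\pi(sh)=\pi(s)\pi(h)$. A translation that preserves $X$ acts on $\Pi$ by a translation, compatibly with $\pi$.

We call $\pi$ *short* if no chain of subgroups of $\pi(H)$ has more than $b=1+3\lceil\log_2q\rceil$ strict steps. Let $H_i$ consist of the $h\in H$ with $\bar h_j=1$ at all active $j\le i$. Position $i$ is *critical* if $\pi(H_i)\ne\pi(H_{i-1})$. The critical positions are computable from ordered data, and a short probe has at most $b$ of them.

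**Algorithm $\mathrm B_r$.** We are given $X$, $C$, a guide for $S=S(X,C)$, a probe $\pi$, and a path $\xi$ with $S_\xi\ne\emptyset$. At most $r$ critical positions come after $\xi$. For each $a\in\Pi$, this procedure decides whether $a\in\pi(S_\xi)$.

**Step B1.** Interpret a structure containing only the following: the torsors of $X$ and their quotients $\bar U_i$, the adders supported on those positions, $X$, $\Pi$, the guide, $\xi$, the ordered data, and a mark on $a$. The mark induces a linear order on $\Pi$. Set $\eta\gets\xi$.

**Step B2.** For each remaining active position $i$ in turn, find by Lemma 3 the values $y\in\bar U_i$ with $S_{\eta y}\ne\emptyset$. If $i$ is critical, compute each $\pi(S_{\eta y})$ by Algorithm $\mathrm B_{r-1}$, and retain only the $y$ for which this set contains the least element of the union of these sets. Choose one of the surviving values $y$ and append it to $\eta$.

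**Step B3.** Find the least element $a'$ of $\pi(S_\eta)$. For each position $i$ in turn, choose $s_i\in U_i$ so that the choices made so far extend to an $s\in S_\eta$ with $\pi(s)=a'$.

**Step B4.** Use $s$ to order the structure. Compute the witnesses and the answer from this order. ∎

We verify the algorithm by induction on $r$. When $r=0$ no recursive call occurs. Let $a^*$ be the least element of $\pi(S_\xi)$, and put
$$S^*=\{x\in S_\xi:\pi(x)=a^*\}.$$
We claim that every choice set consists precisely of the values taken by those members of $S^*$ that agree with the earlier choices.

Suppose that this holds so far, so that $a^*$ is the least element of $\pi(S_\eta)$. At a critical position the claim follows from the rule in step B2. At a noncritical position $i$, take any $x\in S_{\eta y}$. Then
$$\pi(S_{\eta y})=\pi(x)\pi(H_i)=\pi(x)\pi(H_{i-1})=\pi(S_\eta),$$
so every permitted $y$ is compatible with $a^*$. It follows that $a'=a^*$ in step B3, where the claim holds by construction.

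The sets in step B3 are definable. At an active position, $\eta$ confines $x_i$ to a coset of $K_i$. At an inactive position, the guide confines $x_i$ to a coset of a proper subgroup containing $K_i$. All these subgroups are in the lower class. The value of the character in $\pi$ is determined by $\eta$. Prescribing the other components of $\pi$, or some of the $x_i$, imposes conditions of type (i). So Lemma 2 answers every question that step B3 asks.

Now let $x,x'\in S^*$ both agree with the earlier choices, and let $\gamma$ be the translation taking $x$ to $x'$. It preserves $X$, hence also $S$ and the guide. It fixes $\xi$ and the earlier choices. It fixes $a^*$, hence all of the torsor $\Pi$, including $a$. Thus $\gamma$ is an automorphism of the structure in step B1, and each choice set is an orbit.

Finally, $s$ orders the torsors, the words, and the adders. Lemma 1 gives generators for $H$. The members of $S^*$ that agree with the earlier choices are the $sh$ for which $h\in H$ satisfies a list of point-stabilizer conditions. For any two members of a choice set, sifting therefore finds elements $sh$ and $sh'$ that realize them. The translation from $sh$ to $sh'$ is the required witness. Sifting also computes $\pi(S_\xi)$, which is $\pi(s)$ times the image under $\pi$ of a known subgroup. This completes the verification.

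With $r=b$ and $\xi$ empty, we obtain a single formula that defines $\pi(S)$ for every short probe. We call it Algorithm B.

**7. Maintaining the tables.** Two operations on tables require no choices.

First, $S(X,C)h=S(X,Ch)$, and the table of this set is obtained by shifting the entries of the old table by $h$.

Second, suppose a presented set is the union of a definable family of presented sets whose tables are known. Their groups are subgroups of its group. So its table is obtained by uniting their pair projections and reading off the appropriate constants. We call this the *union rule*.

**Algorithm C.** Given a guide for $S$ and a position $i$, this procedure decides for each $a\in U_i$ whether $\{x\in S:x_i=a\}$ is empty. If not, it finds the table of that set.

**Step C1.** Complete the guide to a table, by applying Algorithm B to each character in $\Lambda$ that vanishes on $H$. Take a composition series $G_i=N_0\triangleright\cdots\triangleright N_t=1$, and let $S^j=\{x\in S:x_i\in aN_j\}$.

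**Step C2.** For $j=0,\ldots,t-1$, apply Algorithm B to $S^j$ with the probe $x\mapsto x_iN_{j+1}$. Stop if $S^{j+1}$ is empty. Otherwise obtain its table by enlarging this probe, first by each pair of nonabelian positions, then by each character that vanishes on the group of $S^{j+1}$. ∎

The sets $S^j$ are presented by (i). Each $N_j/N_{j+1}$ has prime order or order at most $q$, and each nonabelian $Q_j$ has order at most $q$. Adjoining one of the stated characters does not enlarge the image of the group, since the character vanishes on the kernel of the first component. Hence all these probes are short.

From now on we keep a duplicate $U_{n+i}$ of every $U_i$, and we allow characters on all $2n$ positions. An instance on $n$ positions can be placed in either half. We say that it is *solved* when we know, in each half, a copy and the table of the corresponding presented set. The two copies need not be equal.

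**Algorithm D.** Given solved instances $X$ and $Y$, this procedure solves the concatenated list $(X,Y)$.

**Step D1.** Put $X$ in the first half, with its copy $C$, and $Y$ in the second, with its copy $C'$. Extend the words by zeros. Let $S$ be the product of the two presented sets.

**Step D2.** For $i=1,\ldots,n$, apply Algorithm C at position $i$ and then at position $n+i$. Find the least $g_i\in G_i$ such that $x_{n+i}=x_ig_i$ for some $x\in S$. Impose this condition on $S$ by (ii), and obtain the new table by the union rule.

**Step D3.** Project $S$ and its table to each half. ∎

In step D1 the two tables together give a guide for the product: pair projections across the halves are products, and the union of two adequate families is adequate. Step B1 forgets that one half duplicates the other, except where a condition (ii) says so, and therefore the halves can be translated independently.

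After step D2, $S$ consists of the pairs $(x,xg)$ with $X/x=C$ and $Y/x=C'g^{-1}$. Its projections are thus presented by the copies $(C,C'g^{-1})$ and $(Cg,C')$ of $(X,Y)$. Their tables are parts of the table of $S$.

**Algorithm E.** This procedure solves a set $Z$ of words. For a prefix $y$ of a word of $Z$, let $Z_y$ be the set of words of $Z$ that begin with $y$.

**Step E1.** Solve each $Z_y$ with $y$ of length $n$. Then do steps E2 and E3 for $i=n-1,\ldots,0$, treating all prefixes $y$ of length $i$ in parallel.

**Step E2.** For each $u\in U_{i+1}$, let $P_u$ be the set whose only word is the indicator of $u$. Sort the one-letter extensions $y_1,\ldots,y_c$ of $y$ by reading their last letters from $u$. Solve $(P_u,Z_{y_1},\ldots,Z_{y_c})$ by repeated use of Algorithm D. Uniting the copies of the $Z_{y_j}$ now solves $(P_u,Z_y)$.

**Step E3.** In each half, let $(D,C)$ be the least copy found in step E2. For each $u$, use Lemma 1 to test whether its copy can be shifted to $(D,C)$; if so, shift its table. Combine the resulting tables by the union rule to obtain the table of $S(Z_y,C)$. ∎

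A single word is easy to solve. At each position take the elements from which its letter reads lexicographically least. The presented set is the product of these cosets. A character that vanishes on its group can be evaluated by feeding whole cosets into the adder. This handles step E1, the sets $P_u$, and likewise the empty set.

A translation that fixes $u$ fixes all of $U_{i+1}$. So the two lists in step E2 are preserved by the same translations, and uniting the copies does not change the presented set.

In step E3, $D$ is the indicator of some $g\in G_{i+1}$. Each $x\in S(Z_y,C)$ belongs to $S((P_u,Z_y),(D,C))$ for $u=x_{i+1}g$. Hence the union is exactly $S(Z_y,C)$.

To solve an arbitrary instance, apply Algorithm E to each of its sets and concatenate the results by Algorithm D. A prefix is named by a word and a number, so all stored copies and tables are indexed by tuples of fixed length. Every loop has polynomial length. The words appended in step D2 are discarded in step D3, so the instances remain of polynomial size. The computation is therefore a fixed-point iteration with polynomially many stages, which calls Algorithm B as a subformula.

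It remains to remove our assumption about $\Lambda$. Start with $\Lambda$ empty, and run the whole computation inside Algorithm A. Before using a guide, check on the ordered data that the necessary characters are available. At the first stage where this check fails for some parameter tuple, stop and output the sorted list of adequate families for all the offending groups. An outer fixed-point iteration appends these characters to $\Lambda$ and starts again.

The copies selected by Algorithms C, D, and E are determined by the presented sets themselves, and do not depend on $\Lambda$. So each restart gets at least one stage further, and it adds only polynomially many characters. After polynomially many restarts the computation finishes and outputs a copy of the instance. This proves $(\ast)$.

**8. The general theorem.** Instances can encode any structure whose elements have coordinates in suitable torsors.

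**Theorem.** *Fix $\ell$ and $q$, and let $\mathcal K$ be a class of finite structures of a fixed relational vocabulary. Suppose that $\mathcal L$ defines, in each member of $\mathcal K$, a list of torsors $U_1,\ldots,U_n$ over groups in $\mathcal G(\ell,q)$, and a bounded number $v(u)$ for each element $v$ and each $u\in\bigcup U_i$. Suppose further that, for every assignment $x$, the strings $(v(x_1),\ldots,v(x_n))$ are distinct for distinct $v$. Then $\mathcal L$ defines an ordered copy of each member of $\mathcal K$, and it captures polynomial time on $\mathcal K$.*

*Proof.* Associate with a tuple $(v_1,\ldots,v_r)$ the word whose value at $u$ encodes $(v_1(u),\ldots,v_r(u))$. Let $X$ have one set of words for the universe and one for each relation. By $(\ast)$ we can define a copy $X/x$. Evaluating its words at the identity elements of the $G_i$ gives the original structure, with each $v$ renamed $(v(x_1),\ldots,v(x_n))$. Sort these names. ∎

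**9. Bounded color classes.** Suppose a total preorder divides a structure into classes $C_1,\ldots,C_n$ of size at most $k$. Let $U_i$ be the set of bijections $u:\{1,\ldots,|C_i|\}\to C_i$. It is definable with $k$-tuples, and it is a torsor over a symmetric group in $\mathcal G(0,k!)$. Put $v(u)=u^{-1}(v)$ if $v\in C_i$, and $v(u)=0$ otherwise.

Suppose next that the structure is the incidence structure of a hypergraph without repeated edges, and that only the vertices are colored in this way. For an edge $e$, let $e(u)$ encode the set $u^{-1}(e\cap C_i)$, using numbers greater than $k$. Every assignment again separates the elements.

**Corollary 1.** *For every $k$, the logic $\mathcal L$ captures polynomial time on relational structures with color classes of size at most $k$. It also does so on hypergraphs with vertex color classes of size at most $k$, whatever the number and size of the edges.*

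The multipedes of Gurevich and Shelah [14], with their segments linearly ordered, have color classes of size at most two. They are rigid, so no nontrivial symmetric choice can be made in a multipede itself. Nevertheless $\mathcal L$ defines their isomorphism problem.

Large classes are allowed too, if they are themselves torsors over groups in $\mathcal G(\ell,q)$: let $v(u)$ encode the $g$ with $ug=v$. This covers all solvable groups of bounded derived length. In particular it covers the Cai–Fürer–Immerman structures over the rings $\mathbb Z/2^i$, which defeat every extension of fixed-point logic by linear algebra over fields [8, 17].

**10. Bounded eigenvalue multiplicity.** Let $M$ be the adjacency matrix of a graph whose eigenvalues $\theta_1<\cdots<\theta_n$ have multiplicity at most $k$. Let $E_i$ be the orthogonal projection onto the $i$th eigenspace, and let $Y_i$ be the set of projections $E_ie_v$ of the unit vectors.

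Fixed-point logic with counting defines the stable Weisfeiler–Leman coloring of pairs, with its colors ordered, together with its intersection numbers [22]. From this ordered data we can compute the minimal polynomial of $M$, and the entries of the powers of $M$ on each color. The matrix $E_i$ is a polynomial in $M$ with coefficients in $\mathbb Q(\theta_i)$. Polynomial-time arithmetic in this one field tells us which colors give equal entries of $E_i$.

Thus we can define numbers $p_i(v,w)$ that encode, up to equality, the inner products
$$\langle E_ie_v,E_ie_w\rangle=(E_i)_{vw}.$$
Two vertices have the same projection if and only if they have the same row of $p_i$. So $Y_i$ is a definable quotient of the vertex set.

Call a $k$-tuple of points of $Y_i$ *separating* if the inner products with its entries distinguish all points of $Y_i$. Such tuples exist, since $Y_i$ spans a space of dimension at most $k$. A separating tuple numbers $Y_i$ lexicographically, and the numbering turns $p_i$ into an ordered matrix. Let $U_i$ be the set of these numberings $u:\{1,\ldots,|Y_i|\}\to Y_i$ whose matrix is least, and let $G_i$ be the group of permutations that preserve this matrix.

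A permutation of $Y_i$ that preserves inner products extends to an orthogonal map of the eigenspace. It carries each separating tuple to another one, and it carries the numbering along. Hence $U_i$ is a $G_i$-torsor, and $G_i$ can be listed as $\{u^{-1}u':u,u'\in U_i\}$.

Moreover, $G_i$ is isomorphic to a finite subgroup of $\mathrm{GL}_k(\mathbb R)$. By Jordan's theorem, such a group has an abelian normal subgroup whose index is bounded by a constant $J(k)$. So $G_i\in\mathcal G(1,J(k))$.

Put $v(u)=u^{-1}(E_ie_v)$. Since $e_v=\sum_iE_ie_v$, every assignment separates the vertices, and the theorem applies.

**Corollary 2.** *For every $k$, the logic $\mathcal L$ captures polynomial time on graphs whose eigenvalues have multiplicity at most $k$.*

**11. Historical remarks.** The method rests on the stabilizer chains of Sims [24], in the elementary form given by Knuth [16]. Three features of that treatment reappear here. Sifting through transversals produces group elements on demand, and these become our witnesses. The data structure is brought up to date after each small change, as our tables are. And the length of a subgroup chain bounds the number of levels at which anything happens. Knuth uses this fact to bound running time; in Section 6 it bounds the nesting of choice operators.

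The classes in Sections 9 and 10 are those for which towers of groups first gave polynomial-time isomorphism tests. Babai [3] and Furst, Hopcroft, and Luks [11] treated bounded color classes. Babai, Grigoryev, and Mount [4] treated bounded eigenvalue multiplicity, and the use of projected unit vectors in Section 10 comes from them. The recursion on prefixes in Lemma 1 and Algorithm E follows the hypergraph algorithm of Arvind, Das, Köbler, and Toda [2].

One can always obtain a logic for a class, in an abstract sense, by building in a canonization algorithm such as those of [5]. The problem has been to reach these classes with a logic designed for arbitrary structures. Cai, Fürer, and Immerman [6] showed that counting does not suffice for bounded color classes.

The published positive results known to me all restrict the groups on the color classes. Choiceless polynomial time handles abelian colors [1] and certain dihedral colors [19], and Dahan's group order logic handles abelian colors [7]. I know of no earlier capturing result of this kind for bounded eigenvalue multiplicity in general. Our adders play the role of the nested parity sets of Dawar, Richerby, and Rossman [10] and the hyperterms of [1]. The new point in Section 4 is that such objects can be attached by symmetric choices, without any set-forming operation.

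Witnessed symmetric choice, and its combination with interpretations, are due to Gire and Hoang [12]; see also Dawar and Richerby [9]. Lichter and Schweitzer [20] allowed the witnesses to consult the final fixed point, in order to implement Gurevich's canonization procedure [13]. Step B4 borrows that idea, so no claim is made for versions of the logic in which witnesses must be supplied immediately. Lichter [18] proved that interpretations strictly increase the power of the logic with counting. Recent preprints [21] show that choiceless polynomial time does not capture polynomial time, and that witnessed symmetric choice strengthens it; neither result is used here.

The nesting depth of our formulas grows with $\ell$ and $q$. The argument therefore does not reach graphs of bounded degree, whose groups can have unbounded derived length. It also leaves open whether $\mathcal L$ captures polynomial time on all finite structures. It does show that a counterexample cannot have color classes of bounded size or eigenvalues of bounded multiplicity.

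**References**

[1] F. Abu Zaid, E. Grädel, M. Grohe, and W. Pakusa, "Choiceless polynomial time on structures with small abelian colour classes," *MFCS* (2014).

[2] V. Arvind, B. Das, J. Köbler, and S. Toda, "Colored hypergraph isomorphism is fixed parameter tractable," *Algorithmica* **71** (2015), 120–138.

[3] L. Babai, "Monte-Carlo algorithms in graph isomorphism testing," technical report, Université de Montréal (1979).

[4] L. Babai, D. Yu. Grigoryev, and D. M. Mount, "Isomorphism of graphs with bounded eigenvalue multiplicity," *STOC* (1982), 310–324.

[5] L. Babai and E. M. Luks, "Canonical labeling of graphs," *STOC* (1983), 171–183.

[6] J.-Y. Cai, M. Fürer, and N. Immerman, "An optimal lower bound on the number of variables for graph identification," *Combinatorica* **12** (1992), 389–410.

[7] A. Dahan, "Group order logic," arXiv:2505.15359.

[8] A. Dawar, E. Grädel, and M. Lichter, "Limitations of the invertible-map equivalences," arXiv:2109.07218.

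[9] A. Dawar and D. Richerby, "A fixed-point logic with symmetric choice," *CSL* (2003).

[10] A. Dawar, D. Richerby, and B. Rossman, "Choiceless polynomial time, counting and the Cai–Fürer–Immerman graphs," *Annals of Pure and Applied Logic* **152** (2008), 31–50.

[11] M. Furst, J. Hopcroft, and E. Luks, "Polynomial-time algorithms for permutation groups," *FOCS* (1980), 36–41.

[12] F. Gire and H. K. Hoang, "An extension of fixpoint logic with a symmetry-based choice construct," *Information and Computation* **144** (1998), 40–65.

[13] Y. Gurevich, "From invariants to canonization," *Bulletin of the EATCS* **63** (1997).

[14] Y. Gurevich and S. Shelah, "On finite rigid structures," *Journal of Symbolic Logic* **61** (1996), 549–562.

[15] N. Immerman, "Relational queries computable in polynomial time," *Information and Control* **68** (1986), 86–104; M. Y. Vardi, "The complexity of relational query languages," *STOC* (1982), 137–146.

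[16] D. E. Knuth, "Efficient representation of perm groups," *Combinatorica* **11** (1991), 33–43.

[17] M. Lichter, "Separating rank logic from polynomial time," arXiv:2104.12999.

[18] M. Lichter, "Witnessed symmetric choice and interpretations in fixed-point logic with counting," *ICALP* (2023); arXiv:2210.07869.

[19] M. Lichter and P. Schweitzer, "Canonization for bounded and dihedral color classes in choiceless polynomial time," *CSL* (2021).

[20] M. Lichter and P. Schweitzer, "Choiceless polynomial time with witnessed symmetric choice," arXiv:2205.14003.

[21] OpenAI, "Choiceless polynomial time with counting does not capture polynomial time" and "Witnessed symmetric choice is strictly stronger than choiceless polynomial time with counting," preprints, github.com/openai/math (2026).

[22] M. Otto, *Bounded Variable Logics and Counting* (Springer, 1997).

[23] L. L. Scott, "Representations in characteristic $p$," *Proceedings of Symposia in Pure Mathematics* **37** (1980), 319–331.

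[24] C. C. Sims, "Computational methods in the study of permutation groups," in *Computational Problems in Abstract Algebra* (Pergamon, 1970), 169–183.
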